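\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fits}{\{-1,1\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Near-Cubic Lower Bound\\ for $3$-Query Locally Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $3$-query locally decodable code encodes $k$ bits by $n$ bits so that each
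message bit can be guessed, with constant advantage, from three probes into a
corrupted codeword. Alrabiah, Guruswami, Kothari and Manohar proved that such a
code has $n\ge\Omega(k^3/\log^6k)$, and Janzer and Manohar improved the
denominator to $\log^3k$. Both proofs decompose the hypergraph of queries
according to its co-degrees, and both prune the rows of a Kikuchi matrix.

We prove $n\ge\Omega(k^3/\log^3k)$, for general nonlinear codes, with no
decomposition and no pruning. We use a form of the matrix Khintchine inequality
in which the variance is measured only along the test vector. When that vector
is a tensor power of a codeword, the variance is the second moment of an
explicit average and takes a few lines to bound. Apart from elementary linear
algebra and probability, the only result we quote is the Golden--Thompson
inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

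A code $\cC\colon\Fits^k\to\Fits^n$ is a $(q,\delta,\eps)$-\emph{locally
decodable code} (LDC) if every message bit $b_i$ can be guessed with probability
$\frac12+\eps$ from $q$ probes into any word that differs from $\cC(b)$ in at
most $\delta n$ places. Katz and Trevisan~\cite{KT00} defined these codes and
asked how short they can be. The survey~\cite{Yek12} describes their many uses.

For $q=2$ and constant $\delta,\eps$, the optimal blocklength is
$2^{\Theta(k)}$~\cite{KW04}. For $q=3$ there are codes of subexponential
length~\cite{Yek08,Efr09}, and for almost twenty years the best lower bound was
$\tilde\Omega(k^2)$~\cite{KW04}. Alrabiah, Guruswami, Kothari and
Manohar~\cite{AGKM23} then proved that
$k^3\le n\cdot O(\log^6n/\eps^{32}\delta^{16})$. Hsieh, Kothari, Mohanty,
Munh\'a Correia and Sudakov~\cite{HKMMS24} found a combinatorial proof for
\emph{linear} codes. Basu, Hsieh, Kothari and Lin~\cite{BHKL24} and Janzer and
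Manohar~\cite{JM24} extended the theorem to all odd $q$, and for $q=3$ the
latter work gives $k^3\le n\cdot O(\log^3n/\eps^{20}\delta^{8})$. Each of these
proofs first splits the query hypergraph according to co-degrees, and then
deletes part of a Kikuchi graph to make it nearly regular. See~\cite{Lin26} for
a recent account of this line of work.

\paragraph{Our Work.}
We give a proof that needs neither step. It applies to nonlinear codes and
adaptive decoders, and it yields the following bound.

\begin{mtheorem}\label{thm:main}
Every $(3,\delta,\eps)$-locally decodable code $\cC\colon\Fits^k\to\Fits^n$
with $n\ge2$ satisfies
\[
k^3\le n\cdot O\!\left(\frac{\log^3n}{\eps^{8}\delta^{8}}\right),
\]
where the implied constant is absolute. For constant $\delta$ and $\eps$, this
gives $n\ge\Omega(k^3/\log^3k)$.
\end{mtheorem}

Since $\eps,\delta\le1$, Theorem~\ref{thm:main} implies the main theorem
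of~\cite{AGKM23} for all values of the parameters. It also matches the power of
the logarithm in~\cite{JM24}, with a better dependence on $\eps$. We treat only
$q=3$.

\subsection{Proof overview}

This subsection is informal, and we take $\delta$ and $\eps$ to be constants.
Let $b\in\Fits^k$ be uniformly random. Our one tool is the inequality
\begin{equation}\label{eq:tool}
\E\sum_{i=1}^k b_i\,z^\top A_iz\;\le\;
\sqrt{2\log N\cdot\E\sum_{i=1}^k\norm{A_iz}_2^2}
\end{equation}
for symmetric $N\times N$ matrices $A_i$ (Lemma~\ref{lem:khintchine}). The
matrix $A_i$ may depend on $b_1,\dots,b_{i-1}$, and the unit vector $z$ may
depend on all of $b$. The right side involves $\norm{A_iz}_2$ rather than the
spectral norm of $A_i$. A few very heavy rows can make the spectral norm large,
which is why earlier proofs remove them. Such rows have little effect on
$\norm{A_iz}_2$ when all entries of $z$ have the same magnitude.

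\paragraph{Warmup: the case of $q=2$.}
Suppose that for each $i$ there is a matching with $\Omega(n)$ edges $\{u,v\}$
such that $x_ux_v=b_i$ whenever $x=\cC(b)$. Let $A_i$ be its adjacency matrix
and let $z=x/\sqrt n$. Then $b_i\,z^\top A_iz\ge\Omega(1)$ and
$\norm{A_iz}_2\le1$, so \eqref{eq:tool} gives the known bound $k\le O(\log n)$.

\paragraph{The case of $q=3$.}
Now suppose that $x_ux_vx_w=b_i$ for every triple in a matching $\cH_i$ of size
$\Omega(n)$. As in~\cite{AGKM23}, we multiply two constraints that share a
variable to get a constraint of degree $4$. We assign the product of a
constraint from $\cH_i$ and one from $\cH_j$ to the larger of the two indices.
The products assigned to $i$ sum to $b_if_i(x)$, where $f_i$ is a quartic
polynomial whose coefficients depend only on $b_1,\dots,b_{i-1}$. On a
codeword, $\sum_ib_if_i(x)\ge\Omega(nk^2)$.

The polynomial $f_i$ is a quadratic form in $x\otimes x$. We write it as a
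quadratic form $z^\top A_iz$ in the unit vector $z=(x/\sqrt n)^{\otimes2\ell}$,
by letting it act on one of the first $\ell$ tensor factors and one of the last
$\ell$, and averaging over the $\ell^2$ choices. The averaging reduces the
second moment, and we get
\[
\E\norm{A_iz}_2^2\;\le\;n^2k^2+O\!\left(\frac{n^3k\log n}{\ell^2}\right),
\qquad \log N=2\ell\log n .
\]
At $\ell\approx\sqrt{(n\log n)/k}$ the two terms balance, and \eqref{eq:tool}
gives $k\le O(\ell\log n)$. This is the theorem.

\subsection{Discussion: comparison with earlier proofs}

The closest work is~\cite{AGKM23}, and we keep its plan: view the decoder as a
$3$-XOR instance, pass to degree $4$ by the Cauchy--Schwarz trick
(see~\cite{CGL07}), lift to a large matrix, and apply matrix concentration.
Three parts of that proof disappear.
\begin{enumerate}
\item \emph{The decomposition.} In~\cite{AGKM23}, pairs of large co-degree are
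split off into a $2$-XOR instance, which is refuted separately. We need only a
bound on a sum of squares (Lemma~\ref{lem:frob}), which for a linear code is
the sum of the squared co-degrees. We get it from the pairs-versus-vertices
matrix that \cite{AGKM23} uses for heavy pairs, now taken over all pairs.
\item \emph{The row pruning.} In~\cite{AGKM23}, one deletes rows that contain
two ``half clauses'', counts the entries that survive, bounds the remaining
degrees, and equalizes the counts. We leave the matrix as it is and compute one
second moment (Lemma~\ref{lem:lift}).
\item \emph{The random partition of $[k]$.} It serves to make the matrices
independent, and \eqref{eq:tool} does not need independence.
\end{enumerate}

The individual ingredients are not new. The proof of \eqref{eq:tool} is
Oliveira's argument~\cite[Lemma~2]{Oli10}, which refines that of Ahlswede and
Winter~\cite{AW02}. Its validity for adapted matrices underlies the matrix
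Freedman inequality~\cite{Tro11}, and bounds with the variance evaluated at the
test vector are familiar in online learning~\cite{SL14}. Tensor powers of the
codeword appear in~\cite{KW04,BG20}. Our lifted matrix is the form of the
Kikuchi matrix~\cite{WAM19} that Hastings~\cite{Has20} used for tensor PCA.
Second moments of degrees are used to justify pruning in~\cite{Yan24,JM24}, and
\cite{HKM23} handles irregular degrees in semirandom instances by reweighting.
Our contribution is to show that \eqref{eq:tool} lets these ingredients be
combined with no regularization of the hypergraph or of the matrix.

\section{Preliminaries}

\subsection{Basic notation}

Logarithms are natural and $[n]=\{1,\dots,n\}$. For a real matrix $M$, we write
$\norm{M}_2$ for the spectral norm, $\norm{M}_F$ for the Frobenius norm, and
$\deg(M)$ for the largest $\ell_1$-norm of a row or column. We use the standard
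inequalities
\begin{equation}\label{eq:norms}
\norm{M}_2\le\deg(M),\qquad
\deg(MM')\le\deg(M)\deg(M'),\qquad
\norm{MM'}_F\le\norm{M}_2\norm{M'}_F .
\end{equation}
A tensor $T\colon[n]^3\to\R$ is \emph{symmetric} if it is invariant under
permuting its three arguments. For such a tensor we set
\[
\deg(T)=\max_u\sum_{v,w}\abs{T(u,v,w)},\qquad
T(x,x,x)=\sum_{u,v,w}T(u,v,w)\,x_ux_vx_w .
\]
Unless we say otherwise, $\E$ is the expectation over a uniformly random
$b\in\Fits^k$.

\subsection{Locally decodable codes and tensors}

\begin{definition}[Locally decodable code]
Let $0<\delta\le1$ and $0<\eps\le\frac12$. A code $\cC\colon\Fits^k\to\Fits^n$
is \emph{$(q,\delta,\eps)$-locally decodable} if there is a randomized
algorithm $\Dec^y(i)$, making at most $q$ possibly adaptive queries to
$y\in\Fits^n$ and outputting a sign, such that
$\Pr[\Dec^y(i)=b_i]\ge\frac12+\eps$ for all $b\in\Fits^k$, all $i\in[k]$, and
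all $y$ within Hamming distance $\delta n$ of $\cC(b)$.
\end{definition}

Such a code is injective, so $k\le n$. Our proof has no use for matchings, so
we work with a weighted normal form.

\begin{definition}[Smooth form]\label{def:smooth}
A code $\cC\colon\Fits^k\to\Fits^n$ is \emph{$\gamma$-smoothly decodable} if
there are symmetric tensors $T_1,\dots,T_k$ with $\deg(T_i)\le1$ such that
$b_i\,T_i(x,x,x)\ge\gamma n$ for all $b\in\Fits^k$ and $i\in[k]$, where
$x=\cC(b)$.
\end{definition}

The next lemma is the standard smoothing argument of~\cite{KT00}, written with
Fourier coefficients as in~\cite{BDG19}. We include the proof for completeness.

\begin{lemma}[Reduction to smooth form]\label{lem:smooth}
If $\cC\colon\Fits^k\to\Fits^n$ is $(3,\delta,\eps)$-locally decodable, then
the code $b\mapsto(\cC(b),1^n)$ of length $2n$ is $(\eps\delta/8)$-smoothly
decodable.
\end{lemma}

\begin{proof}
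Fix $i$. Once its coins are fixed, $\Dec^y(i)$ is a decision tree with at most
$8$ leaves, and the indicator of each leaf is a product of at most three
factors $(1\pm y_v)/2$. So the expected output is a polynomial
$\sum_{\abs S\le3}c_S\prod_{v\in S}y_v$ with $\sum_S\abs{c_S}\le8$.

Call $v\in[n]$ \emph{popular} if $\sum_{S\ni v}\abs{c_S}>24/(\delta n)$. At most
$\delta n$ coordinates are popular. Let $\mathcal S$ be the family of sets $S$
with $\abs S\le3$ that contain no popular coordinate. Run the decoder on
$\cC(b)$ with its popular coordinates replaced by independent random signs. The
monomials outside $\mathcal S$ average to zero, so
\[
b_i\sum_{S\in\mathcal S}c_S\prod_{v\in S}\cC(b)_v\ge2\eps
\qquad\text{for every }b .
\]

It remains to homogenize. Let $\omega\in\R^{2n}$ equal $0$ on the first $n$
coordinates and $1/n$ on the rest. Take the basis vectors $e_v$ for $v\in S$
together with $3-\abs S$ copies of $\omega$, and let $\tau_S$ be the average of
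their tensor product over all six orders. For $x=(\cC(b),1^n)$ we have
$\tau_S(x,x,x)=\prod_{v\in S}x_v$. The sum $\sum_{v,w}\abs{\tau_S(u,v,w)}$ is
$\frac13$ if $u\in S$, is $0$ if $u\in[n]\setminus S$, and is at most $1/n$ if
$u>n$. Hence $T_i=\frac{\delta n}{8}\sum_{S\in\mathcal S}c_S\tau_S$ has
$\deg(T_i)\le1$ and $b_i\,T_i(x,x,x)\ge\frac{\eps\delta}{8}\cdot2n$.
\end{proof}

\subsection{The matrix Khintchine inequality along a test vector}

\begin{fact}[Golden--Thompson inequality~\cite{Gol65,Tho65}]\label{fact:gt}
Real symmetric matrices $P,Q$ of the same size satisfy
$\tr e^{P+Q}\le\tr(e^Pe^Q)$.
\end{fact}

\begin{lemma}[Khintchine along a test vector]\label{lem:khintchine}
Let $A_1,\dots,A_k$ be real symmetric $N\times N$ matrices, where $A_i$ is a
function of $b_1,\dots,b_{i-1}$. Let $z\in\R^N$ be a unit vector that is an
arbitrary function of $b$. Then \eqref{eq:tool} holds.
\end{lemma}

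\begin{proof}
Fix $\theta>0$ and let
$W_i=\sum_{j\le i}(\theta b_jA_j-\frac{\theta^2}{2}A_j^2)$. Conditioning on
$b_1,\dots,b_{i-1}$ fixes $W_{i-1}$ and $A_i$, so Fact~\ref{fact:gt} gives
\[
\E_{b_i}\tr e^{W_i}
\le\tr\bigl(e^{W_{i-1}}\cosh(\theta A_i)\,e^{-\theta^2A_i^2/2}\bigr)
\le\tr e^{W_{i-1}} .
\]
The last step holds because $e^{W_{i-1}}\succeq0$, while $\cosh t\le e^{t^2/2}$
implies $\cosh(\theta A_i)\,e^{-\theta^2A_i^2/2}\preceq I$. Thus
$\E\tr e^{W_k}\le N$. Every unit vector satisfies
$z^\top W_kz\le\lambda_{\max}(W_k)\le\log\tr e^{W_k}$, so
$\E\,z^\top W_kz\le\log N$ by Jensen's inequality. In other words,
\[
\E\sum_ib_i\,z^\top A_iz\le
\frac{\log N}{\theta}+\frac\theta2\,\E\sum_i\norm{A_iz}_2^2 .
\]
Taking the infimum over $\theta$ gives \eqref{eq:tool}.
\end{proof}

We also need a standard form of the inequality, which follows from the lemma.

\begin{corollary}[Matrix Khintchine]\label{cor:khintchine}
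Let $F_1,\dots,F_k$ be fixed matrices of the same shape, with $n\ge2$ columns
and $\norm{F_j}_2\le1$. Then $S_i=\sum_{j<i}b_jF_j$ satisfies
$\E\norm{S_i}_2^2\le11k\log n$ for every $i\in[k]$.
\end{corollary}

\begin{proof}
Choose $r\in[k]$ to maximize $\mu=\E\norm{S_r}_2^2$, and let $z=z(b)$ be a unit
vector with $\norm{S_rz}_2=\norm{S_r}_2$. With
$A_i=F_i^\top S_i+S_i^\top F_i$, we have
$\norm{S_rz}_2^2=\sum_{i<r}\norm{F_iz}_2^2+\sum_{i<r}b_i\,z^\top A_iz$ and
$\norm{A_iz}_2\le2\norm{S_i}_2$. Lemma~\ref{lem:khintchine} gives
$\mu\le k+\sqrt{8k\mu\log n}\le k+\mu/2+4k\log n$. So
$\mu\le2k+8k\log n\le11k\log n$.
\end{proof}

\section{Lower Bound for $3$-Query Locally Decodable Codes}

\paragraph{Setup.}
By Lemma~\ref{lem:smooth}, Theorem~\ref{thm:main} follows once we show that a
$\gamma$-smoothly decodable code $\cC\colon\Fits^k\to\Fits^n$ with $n\ge2k$ and
$\gamma>0$ satisfies $k^3\le n\cdot O(\log^3n/\gamma^8)$. Let $T_1,\dots,T_k$
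be its tensors, and write $x=\cC(b)$. Define the symmetric $n\times n$ matrices
\[
X_i(u,v)=\sum_wT_i(u,v,w)\,x_w,\qquad Y_i=\sum_{j<i}b_jX_j .
\]
Then $T_i(x,x,x)=x^\top X_ix$, $\deg(X_i)\le1$ and $\deg(Y_i)\le k$.

\paragraph{The derived $4$-XOR instance.}
We sum the inequalities of Definition~\ref{def:smooth} over $i$, apply
Cauchy--Schwarz, and expand the square using $\norm{X_ix}_2^2\le n$. For every
$b$, this gives
\begin{equation}\label{eq:cs}
(\gamma nk)^2\le\Bigl(x^\top\sum_ib_iX_ix\Bigr)^2
\le n\,\Bigl\lVert\sum_ib_iX_ix\Bigr\rVert_2^2
\le n^2k+2n\sum_ib_i\,x^\top X_iY_ix .
\end{equation}
We bound the expectation of the last sum with the next two lemmas.

\begin{lemma}[Frobenius norm bound]\label{lem:frob}
For every $i\in[k]$, we have $\E\norm{Y_i}_F^2\le11nk\log n$.
\end{lemma}

\begin{lemma}[Lifting]\label{lem:lift}
For every integer $\ell\ge1$ there are symmetric $n^{2\ell}\times n^{2\ell}$
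matrices $A_1,\dots,A_k$, with $A_i$ a function of $b_1,\dots,b_{i-1}$ only,
such that for every $b$ the unit vector $z=(x/\sqrt n)^{\otimes2\ell}$
satisfies
\[
z^\top A_iz=x^\top X_iY_ix
\qquad\text{and}\qquad
\norm{A_iz}_2^2\le n^2k^2+\frac{n^2}{\ell^2}\norm{Y_i}_F^2 .
\]
\end{lemma}

We first deduce the theorem, and prove the lemmas in
Sections~\ref{sec:frob} and~\ref{sec:lift}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\lceil\sqrt{(n\log n)/k}\,\rceil$. Since $n\ge2k$, we have
$(n\log n)/k>1$, and so $2\le\ell\le2\sqrt{(n\log n)/k}$.
Lemmas~\ref{lem:frob} and~\ref{lem:lift} give $\E\norm{A_iz}_2^2\le12n^2k^2$.
By Lemma~\ref{lem:khintchine} with $N=n^{2\ell}$,
\[
\E\sum_ib_i\,x^\top X_iY_ix
\le\sqrt{4\ell\log n\cdot12n^2k^3}
\le7nk\sqrt{k\ell\log n}.
\]
Taking expectations in \eqref{eq:cs} and dividing by $n^2k$, we get
$\gamma^2k\le1+14\sqrt{k\ell\log n}\le15\sqrt{k\ell\log n}$. Therefore
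\[
\gamma^4k\le225\,\ell\log n\le450\sqrt{(n\log^3n)/k},
\]
that is, $k^3\le450^2\,n\log^3n/\gamma^8$. For the last assertion of the
theorem, either $n\ge k^3$ or $\log n\le3\log k$.
\end{proof}

\subsection{Frobenius norm bound: proof of Lemma~\ref{lem:frob}}
\label{sec:frob}

Let $F_j$ be the $n^2\times n$ matrix with entries
$F_j((u,v),w)=T_j(u,v,w)$. Then $\norm{F_j}_2\le\deg(F_j)\le1$, and the vector
$F_jx$ lists the entries of $X_j$. With $S_i=\sum_{j<i}b_jF_j$, it follows that
$\norm{Y_i}_F^2=\norm{S_ix}_2^2\le n\norm{S_i}_2^2$ for every $b$. Now apply
Corollary~\ref{cor:khintchine}. \qed

\subsection{Lifting to a tensor power: proof of Lemma~\ref{lem:lift}}
\label{sec:lift}

\paragraph{The matrix.}
Fix $i$. Let $B$ be the symmetric matrix indexed by $[n]\times[n]$ with entries
\[
B\bigl((v,w),(v',w')\bigr)=\sum_{j<i}b_j\sum_uT_i(u,v,v')\,T_j(u,w,w') .
\]
It depends only on $b_1,\dots,b_{i-1}$, and the $(v,w)$ entry of
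$B(x\otimes x)$ is $\sum_uX_i(u,v)Y_i(u,w)=(X_iY_i)(v,w)$. Index the
coordinates of $(\R^n)^{\otimes2\ell}$ by tuples
$I=(v_1,\dots,v_\ell,w_1,\dots,w_\ell)\in[n]^{2\ell}$. For $s,t\in[\ell]$, let
$B^{(s,t)}$ act as $B$ on the two tensor factors indexed by $v_s$ and $w_t$,
and as the identity on the others. We set
\[
A_i=\frac{n^2}{\ell^2}\sum_{s,t\in[\ell]}B^{(s,t)} .
\]

\paragraph{Its action on $z$.}
Fix $b$, and let $h(v,w)=x_vx_w\cdot(X_iY_i)(v,w)$. By \eqref{eq:norms},
\[
\deg(h)\le k\qquad\text{and}\qquad\norm{h}_F\le\norm{Y_i}_F .
\]
We have $z_I=n^{-\ell}\prod_sx_{v_s}\prod_tx_{w_t}$, and applying $B^{(s,t)}$
replaces the factor $x_{v_s}x_{w_t}$ by $(X_iY_i)(v_s,w_t)$. Since the entries
of $x$ are signs, this multiplies $z_I$ by $h(v_s,w_t)$. Hence
\[
(A_iz)_I=z_I\cdot U(I),\qquad\text{where}\qquad
U(I)=\frac{n^2}{\ell^2}\sum_{s,t}h(v_s,w_t) .
\]

\paragraph{The two moments.}
Every $z_I^2$ equals $n^{-2\ell}$. So, for a uniformly random tuple $I$,
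\[
z^\top A_iz=\E_I\,U(I)=\sum_{v,w}h(v,w)=x^\top X_iY_ix,
\]
and
\[
\norm{A_iz}_2^2=\E_I\,U(I)^2
=\frac{n^4}{\ell^4}\sum_{s,t,s',t'}\E_I\bigl[h(v_s,w_t)\,h(v_{s'},w_{t'})\bigr].
\]
Each of the $\ell^2$ terms with $(s,t)=(s',t')$ equals $\norm{h}_F^2/n^2$. Each
of the other terms is at most $(k/n)^2$. Indeed, if $t\ne t'$, condition on
$v_1,\dots,v_\ell$. The two factors become independent, and the mean of each is
the average of a row of $h$, which is at most $k/n$ in absolute value. If
$s\ne s'$, condition on $w_1,\dots,w_\ell$ and use columns instead. There are
fewer than $\ell^4$ such terms, so
$\norm{A_iz}_2^2\le n^2k^2+\frac{n^2}{\ell^2}\norm{Y_i}_F^2$. \qed

\end{document}
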